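# A short proof of the Olla–Tsai large deviation bounds for TASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olla and Tsai proved large deviation upper and lower bounds at speed $N^2$ for the height function of the totally asymmetric simple exclusion process on $\mathbb Z$. We give a short, self-contained proof of their theorem in full generality. For the lower bound, we accelerate the waiting times in one thin layer at a time, and delay a bounded number of cells above that layer. No hydrodynamic limit is needed. The upper bound follows from a finite-dimensional Chernoff bound and a deterministic compactness lemma.

## 1. Introduction

### The theorem

A *profile* is a function $f:\mathbb Z\to\mathbb Z$ with increments in $\{0,1\}$. A site $x$ is a *growth site* of $f$ if $f(x-1)=f(x)=f(x+1)-1$. The TASEP height function $\mathsf h(t,x)$ is the Markov process on profiles in which the height at each growth site increases by one at rate one. Put
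$$\mathsf h_N(t,\xi)=N^{-1}\mathsf h(Nt,N\xi),$$
interpolated linearly in $\xi$.

Let $\mathcal E$ be the set of nondecreasing 1-Lipschitz functions on $\mathbb R$, with the metric
$$d(f,f')=\sum_{k\ge1}2^{-k}\Big(1\wedge\sup_{[-k,k]}|f-f'|\Big).$$
Fix $T>0$. Let $\mathcal D$ be the set of càdlàg paths $h:[0,T]\to\mathcal E$ that are nondecreasing in time, with Skorokhod's $J_1$ topology. Write $\|u\|_r=\sup_{[0,T]\times[-r,r]}|u|$. We use only one property of this topology: if $\|h^n-h\|_r\to0$ for every $r$, then $h^n\to h$ in $\mathcal D$.

Fix $h^{\rm ic}\in\mathcal E$. The initial profile is deterministic, may depend on $N$, and satisfies $d(\mathsf h_N(0),h^{\rm ic})\to0$.

Let $\psi(\lambda)=\lambda\log\lambda-\lambda+1$, $\Phi_1(\rho)=\rho\wedge(1-\rho)$ and $\Phi_2(\rho)=\rho(1-\rho)$. For $\kappa\ge0$ and $\rho\in[0,1]$, set
$$J^{(i)}(\kappa,\rho)=\Phi_i(\rho)\,\psi\Big(1\vee\frac{\kappa}{\Phi_i(\rho)}\Big)
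=\sup_{\alpha\ge0}\big\{\alpha\kappa-(e^\alpha-1)\Phi_i(\rho)\big\}.\tag{1}$$
When $\Phi_i(\rho)=0$, the supremum is the definition. It equals $0$ if $\kappa=0$ and $\infty$ otherwise. By (1), $J^{(i)}$ is convex and lower semicontinuous.

If $h\in\mathcal D$ has $h(0)=h^{\rm ic}$, and $h(\cdot,\xi)$ is absolutely continuous for almost every $\xi$, put
$$I^{(i)}(h)=\int_0^T\!\!\int_{\mathbb R}J^{(i)}(h_t,h_\xi)\,d\xi\,dt.$$
Such an $h$ is jointly continuous, because it is 1-Lipschitz in $\xi$. For all other $h$, put $I^{(i)}(h)=\infty$.

**Theorem** (Olla–Tsai [OT]). *For every closed $\mathcal C\subset\mathcal D$ and every open $\mathcal O\subset\mathcal D$,*
$$\limsup_{N\to\infty}\frac1{N^2}\log\mathbf P(\mathsf h_N\in\mathcal C)\le-\inf_{\mathcal C}I^{(1)},\tag{a}$$
$$\liminf_{N\to\infty}\frac1{N^2}\log\mathbf P(\mathsf h_N\in\mathcal O)\ge-\inf_{\mathcal O}I^{(2)}.\tag{b}$$

### Previous work

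To my knowledge, the proof in [OT] is the only existing proof of this theorem.

For (a), it establishes exponential tightness, constructs the Doob transform of the infinite system conditioned to stay in a tube, and estimates its relative entropy. For (b), it approximates the target by a piecewise linear function and designs a TASEP with discontinuous rates to follow it. This requires the hydrodynamic limit of Georgiou, Kumar and Seppäläinen [GKS], a multiscale construction of buffer zones and slow stripes, and a detailed analysis of the resulting Hopf–Lax formula.

Among related results, Johansson [J] obtained one-point large deviations for the wedge initial condition. Quastel and Tsai [QT] proved the full large deviation principle at speed $N$ using determinantal formulas. Butt, Georgiou and Scalas [BGS] extended the hydrodynamic theory to discontinuous height-dependent rates.

### What is new

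The contribution is a simpler proof of the same statement. We do not close the gap between $I^{(1)}$ and $I^{(2)}$. There are three simplifications.

1. **Growing fast enough and not growing too fast are enforced by independent events.** In one short time step, the first event concerns the waiting times in a thin layer of cells. The second concerns a bounded number of cells above the layer, and has probability $e^{-O(N)}$. We therefore never identify the limit of a perturbed process. This replaces the multiscale construction and the Hopf–Lax analysis.
2. **The change of measure acts on a deterministic finite family of independent exponential variables.** Its cost is found by counting cells.
3. **The upper bound needs neither a conditioned process nor a separate proof of exponential tightness.** One compactness lemma handles both the topology and the identification of $I^{(1)}$.

Several ideas come from [OT]: formula (1), the acceleration factor $1\vee(h_t/\Phi_2(h_\xi))$, smoothing the target and mixing it with slope $1/2$, excluding inflow from infinity, and the principle that sparse blockages are free at speed $N^2$. The use of exponential martingales for upper bounds is classical [KOV]. So is the last-passage description of TASEP, which goes back to Rost [R]. Lemma 3 is a standard consequence of Burke's property, in the form used by Balázs, Cator and Seppäläinen [BCS, §4], and we include its proof.

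Apart from the standard constructions of TASEP, we assume only textbook probability and real analysis.

## 2. The upper bound

Let $\mathcal Q_n$ be the partition of $(0,T]\times(-n,n]$ into rectangles of duration $T2^{-n}$ and width $2^{-n}$. For $Q=(s,s']\times(\xi,\xi']\in\mathcal Q_n$, define the average flux and density
$$\kappa_Q(h)=\frac1{|Q|}\int_\xi^{\xi'}\!\big(h(s',z)-h(s,z)\big)\,dz,\qquad
\rho_Q(h)=\frac1{|Q|}\int_s^{s'}\!\big(h(t,\xi')-h(t,\xi)\big)\,dt.$$
These make sense for every nondecreasing $h:[0,T]\to\mathcal E$, whether or not it is right-continuous.

Let $A_n=[0,n]\cap2^{-n}\mathbb Z$, and put
$$F_n(\kappa,\rho)=\max_{\alpha\in A_n}\big\{\alpha\kappa-(e^\alpha-1)\Phi_1(\rho)\big\},\qquad
S_n(h)=\sum_{Q\in\mathcal Q_n}|Q|\,F_n\big(\kappa_Q(h),\rho_Q(h)\big).$$
The functions $F_n$ are continuous and convex, they increase to $J^{(1)}$, and
$$F_n(\kappa,\rho)\ge(m\kappa-e^m)_+\qquad\text{for integers }1\le m\le n.\tag{2}$$
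The pair $(\kappa_Q,\rho_Q)$ is the average of the corresponding pairs for the four children of $Q$. Hence $S_n\le S_{n+1}$ by Jensen's inequality.

**Lemma 1.** *For fixed $n$, we have $\mathbf E\,e^{N^2S_n(\mathsf h_N)}\le e^{O(N)}$.*

*Proof.* Choose $\alpha_Q\in A_n$ for each $Q\in\mathcal Q_n$. Let $\alpha$ be the function equal to $\alpha_Q$ on each $Q$ and to zero elsewhere. Set
$$\beta(t,x)=\int_{\mathbb R}\alpha(t/N,z/N)\,(1-|z-x|)_+\,dz.$$
Let $\phi(t,x)$ be the indicator that $x$ is a growth site at time $t$. The counting processes $\mathsf h(\cdot,x)-\mathsf h(0,x)$ have intensities $\phi(\cdot,x)$ and no common jumps. The function $\beta$ is bounded and vanishes outside finitely many sites. The exponential martingale therefore gives
$$\mathbf E\exp\Big(\sum_x\int_0^{NT}\beta(t,x)\,d\mathsf h(t,x)-\sum_x\int_0^{NT}(e^{\beta(t,x)}-1)\phi(t,x)\,dt\Big)=1.\tag{3}$$
By the definition of linear interpolation, the first sum equals $N^2\sum_Q|Q|\,\alpha_Q\kappa_Q(\mathsf h_N)$.

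For the second sum, take $Q=(s,s']\times(\xi,\xi']$. We have $\beta=\alpha_Q$ for $t\in(Ns,Ns']$ and $x\in[N\xi+1,N\xi'-1]$. Each growth site has a rising edge on its right and a flat edge on its left. So the number of growth sites in this range is at most the number of rising edges in $[N\xi,N\xi']$, and also at most the number of flat edges there. Integrating these two bounds in time shows that these sites contribute at most
$$N^2|Q|\,(e^{\alpha_Q}-1)\,\Phi_1(\rho_Q(\mathsf h_N)).$$
The remaining sites at which $\beta\neq0$ are bounded in number, and contribute $O(N)$ deterministically. Thus (3) gives
$$\mathbf E\exp\Big(N^2\sum_Q|Q|\big\{\alpha_Q\kappa_Q(\mathsf h_N)-(e^{\alpha_Q}-1)\Phi_1(\rho_Q(\mathsf h_N))\big\}\Big)\le e^{O(N)}.$$
Sum over the finitely many choices of $(\alpha_Q)$. ∎

**Lemma 2.** *Suppose that $h^n\in\mathcal D$, $h^n(0)\to h^{\rm ic}$, and $S_n(h^n)\le M<\infty$ for all $n$. Then a subsequence converges in $\mathcal D$ to some $h$ with $I^{(1)}(h)\le M$.*

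*Proof.* Since $S_1(h^n)\le M$, inequality (2) bounds $\int_{-1}^1(h^n(T,\xi)-h^n(0,\xi))\,d\xi$. By monotonicity and the Lipschitz property, the $h^n$ are locally uniformly bounded.

Apply Helly's selection theorem at each rational $\xi$, and use the Lipschitz property again. Along a subsequence, $h^n$ converges pointwise to a nondecreasing $h:[0,T]\to\mathcal E$ with $h(0)=h^{\rm ic}$. By bounded convergence,
$$S_m(h)=\lim_nS_m(h^n)\le M\qquad\text{for every }m.$$

Let $(\kappa_n,\rho_n)$ be the step function equal to $(\kappa_Q(h),\rho_Q(h))$ on each $Q\in\mathcal Q_n$. Fix an integer $r\ge1$. For $n\ge r$, these functions form a martingale on $(0,T]\times(-r,r]$ with normalized Lebesgue measure. By (2),
$$\int_0^T\!\!\int_{-r}^r(\kappa_n-e^m/m)_+\le M/m\qquad(n\ge m\vee r).$$
So $(\kappa_n)$ is uniformly integrable, and converges almost everywhere and in $L^1$ to some $\kappa$. Also $\rho_n\to h_\xi$ almost everywhere, since $\rho_Q(h)$ is the average of $h_\xi$ over $Q$.

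The integral of $\kappa$ over each dyadic rectangle $Q$ is $|Q|\kappa_Q(h)$. Hence, for almost every $\xi\in(-r,r]$,
$$h(t,\xi)-h(0,\xi)=\int_0^t\kappa(s,\xi)\,ds$$
whenever $t/T$ is dyadic. By monotonicity, this holds for all $t$. As $r$ is arbitrary, $h(\cdot,\xi)$ is absolutely continuous for almost every $\xi$. In particular, $h$ is continuous.

For $n\ge m\vee r$, the integral of $F_m(\kappa_n,\rho_n)$ is at most $S_n(h)\le M$. Fatou's lemma gives
$$\int_0^T\!\!\int_{-r}^rF_m(h_t,h_\xi)\le M.$$
Letting $m,r\to\infty$ yields $I^{(1)}(h)\le M$.

Finally, the $h^n$ are nondecreasing in both variables and their pointwise limit is continuous. Comparison at the vertices of a fine grid shows that $\|h^n-h\|_r\to0$ along the subsequence, for every $r$. ∎

**Proof of (a).** Let $M<\inf_{\mathcal C}I^{(1)}$. There is an $n$ such that every $h\in\mathcal C$ with $d(h(0),h^{\rm ic})\le1/n$ has $S_n(h)>M$. Otherwise, Lemma 2 would produce an element of the closed set $\mathcal C$ with $I^{(1)}\le M$.

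For this $n$ and all large $N$, Lemma 1 gives
$$\mathbf P(\mathsf h_N\in\mathcal C)\le\mathbf P\big(S_n(\mathsf h_N)>M\big)\le e^{-MN^2+O(N)}.$$
Let $M$ increase to $\inf_{\mathcal C}I^{(1)}$. ∎

## 3. The lower bound

Write $\Phi=\Phi_2$ and $J=J^{(2)}$. Fix $h\in\mathcal D$ with $I:=I^{(2)}(h)<\infty$. Every neighbourhood of $h$ contains a set of the form $\{u:\|u-h\|_r\le3\varepsilon\}$. It therefore suffices to prove, for fixed $r,\varepsilon>0$, that
$$\liminf_{N\to\infty}\frac1{N^2}\log\mathbf P\big(\|\mathsf h_N-h\|_r\le3\varepsilon\big)\ge-I.\tag{4}$$

### 3.1. Cells and weights

Call the points of $\mathbb Z^2$ *cells*. A profile $f$ *fills* the cell $(x,y)$ if $y\le f(x)$. The *predecessors* of $(x,y)$ are $(x-1,y-1)$ and $(x+1,y)$. A site $x$ is a growth site exactly when both predecessors of $(x,f(x)+1)$ are filled.

By memorylessness, we may pause the Poisson clock at $x$ whenever $x$ is not a growth site. This gives the usual last-passage construction, valid from any initial profile. Give all cells independent weights $w(x,y)$ with law $\mathrm{Exp}(1)$, where the parameter denotes the rate. An initially empty cell is filled $w(x,y)$ time units after the first time at which both its predecessors are filled.

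A *path* is a finite sequence of cells with steps $(1,1)$ or $(-1,0)$. Its weight is the sum of the weights of its cells. We need two consequences of the construction.

* **Delay.** An initially empty cell of weight greater than $t$ is still empty at time $t$.
* **Filling.** Let $L$ be a finite set of cells. Suppose that every predecessor of a cell of $L$ is in $L$ or is initially filled. If all paths in $L$ have weight at most $t$, then $L$ is filled by time $t$.

The first is immediate. For the second, induction shows that each cell of $L$ is filled no later than the largest weight of a path in $L$ ending there.

Let $G_{a,b}$ be the largest weight of a path that starts at a given cell and takes $a$ steps $(1,1)$ and $b$ steps $(-1,0)$.

**Lemma 3.** *Fix $K,\gamma>0$ and $\theta\in(0,1)$. There is $c>0$ such that, for all large $N$, all $a+b\le KN$ and all $\rho\in[\theta/2,1-\theta/2]$,*
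$$\mathbf P\Big(G_{a,b}>\frac a\rho+\frac b{1-\rho}+\gamma N\Big)\le e^{-cN}.$$

*Proof.* Relabel the cells that these paths can visit as $(i,j)$, with $1\le i\le a+1$ and $1\le j\le b+1$, so that the two kinds of step increase $i$ and $j$ respectively.

Set $Z(0,0)=0$. Give $Z(\cdot,0)$ increments with law $\mathrm{Exp}(\rho)$, and $Z(0,\cdot)$ increments with law $\mathrm{Exp}(1-\rho)$. Take these independent of each other and of the weights. Define
$$Z(i,j)=w(i,j)+\max\{Z(i-1,j),Z(i,j-1)\}.$$
Then $G_{a,b}\le Z(a+1,b+1)$.

Consider the unit square with top right corner $(i,j)$. If $X$ and $Y$ are the increments of $Z$ along its bottom and left sides, the increments along its top and right sides are
$$X'=w(i,j)+(X-Y)_+,\qquad Y'=w(i,j)+(Y-X)_+.$$
Suppose that $X\sim\mathrm{Exp}(\rho)$, $Y\sim\mathrm{Exp}(1-\rho)$ and $w(i,j)$ are independent. Then $X\wedge Y$ has law $\mathrm{Exp}(1)$ and is independent of $X-Y$. Replacing $w(i,j)$ by $X\wedge Y$ in the last display gives $(X,Y)$. So $(X',Y')$ has the same law as $(X,Y)$.

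Add the squares one at a time, row by row. By induction, the increments along the current staircase boundary remain independent, with these two laws. Consequently $Z(a+1,0)$ is a sum of $a+1$ independent $\mathrm{Exp}(\rho)$ variables, and $Z(a+1,b+1)-Z(a+1,0)$ is a sum of $b+1$ independent $\mathrm{Exp}(1-\rho)$ variables. By Chernoff's bound, each sum exceeds its mean by $\gamma N/3$ with probability exponentially small in $N$, uniformly in the stated range. ∎

### 3.2. Restricting to a bounded region

We will only force the filling of cells below the cap
$$W(\xi)=\min\{h(T,r),\ h(T,-r)+r+\xi\}-\varepsilon.$$
Note that $W\in\mathcal E$ and
$$W\ge h-\varepsilon\quad\text{on }[0,T]\times[-r,r].\tag{5}$$
The next lemma shows that, far from the origin, these cells are filled from the start. Put $R=r+2T+I/\varepsilon$.

**Lemma 4.** *There is $\eta\in(0,\varepsilon)$ such that every $f\in\mathcal E$ with $f(\pm R)\ge h^{\rm ic}(\pm R)-\eta$ satisfies $f\ge W$ outside $(-R,R)$.*

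*Proof.* Since $f(\xi)$ is nondecreasing and $f(\xi)-\xi$ is nonincreasing, it suffices to prove
$$h(0,R)>h(T,r)-\varepsilon,\qquad h(0,-R)+R>h(T,-r)+r-\varepsilon.$$
The transformation $h(t,\xi)\mapsto h(t,-\xi)+\xi$ preserves $\iint J(h_t,h_\xi)$ and exchanges these two inequalities. So we prove only the first.

Suppose that it fails. Taking $\alpha=1$ in (1) gives
$$h_t\le(e-1)h_\xi+J(h_t,h_\xi).$$
Integrate this over the set
$$U=\big\{(t,\xi)\in[0,T]\times[r,R]:\ h(T,r)-\varepsilon<h(t,\xi)<h(T,r)\big\}.$$
For each $\xi\in[r,R]$, the function $h(\cdot,\xi)$ crosses this whole interval of heights. By absolute continuity, $\iint_Uh_t=\varepsilon(R-r)$. For each $t$, the integral of $h_\xi$ over the corresponding section of $U$ is at most $\varepsilon$. Hence
$$2\varepsilon T+I=\varepsilon(R-r)\le(e-1)\varepsilon T+I,$$
a contradiction. ∎

### 3.3. A smooth floor

Extend $h$ by $h(t)=h(0)$ for $t<0$ and $h(t)=h(T)$ for $t>T$. This does not change $\iint J(h_t,h_\xi)$, because $J(0,\cdot)=0$. Let $\bar h$ be the convolution of $h$ with a smooth probability density supported near the origin of $\mathbb R^2$. By Jensen's inequality,
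$$\iint_{\mathbb R^2}J(\bar h_t,\bar h_\xi)\le I.$$
For $\theta\in(0,1)$, put
$$g=(1-\theta)\bar h+\frac{\theta\xi}2-\frac\eta2.$$
Fix $\theta$ and the support of the density so small that
$$h-\eta<g<h\quad\text{on }\Omega:=[0,T]\times[-R,R].\tag{6}$$
The function $g$ is smooth, with $g_t\ge0$ and $g_\xi-\frac12=(1-\theta)(\bar h_\xi-\frac12)$. Thus $g_\xi\in[\theta/2,1-\theta/2]$ and $\Phi(g_\xi)\ge\Phi(\bar h_\xi)$.

Define the acceleration factor and its cost per cell by
$$\lambda=1\vee\frac{\bar h_t}{\Phi(g_\xi)},\qquad \chi(\lambda)=\frac{\psi(\lambda)}\lambda=\log\lambda-1+\frac1\lambda.$$
The function $\lambda$ is Lipschitz on $\Omega$, and
$$g_t\le(1-\theta)\,\lambda\,\Phi(g_\xi).\tag{7}$$
By (7) and the two expressions in (1),
$$g_t\,\chi(\lambda)\le\Phi(g_\xi)\psi(\lambda)=J(\bar h_t,g_\xi)\le J(\bar h_t,\bar h_\xi).$$
Therefore
$$\iint_\Omega g_t\,\chi(\lambda)\le I.\tag{8}$$

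### 3.4. Filling one layer

Let $\delta>0$ be small, with $T/\delta$ an integer, and let $t_k=k\delta$. Constants $C$ may depend on all the choices made so far, but not on $\delta$, $k$ or $N$. Define floors and layers by
$$\ell_k(x)=N\min\{g(t_k,x/N),W(x/N)\},\qquad
L_k=\{(x,y)\in\mathbb Z^2:\ell_k(x)<y\le\ell_{k+1}(x)\}.$$
By (6) and Lemma 4, $g(t)\ge g(0)\ge W$ outside $(-R,R)$. Also, a column $x$ with $\ell_k(x)=NW(x/N)$ contains no cell of $L_k$. So every $(x,y)\in L_k$ satisfies
$$|x|<NR,\qquad Ng(t_k,x/N)<y\le Ng(t_{k+1},x/N).\tag{9}$$
In particular, $|L_k|\le CN^2$.

Let $E_k$ be the event that every path in $L_k$ has weight at most $N\delta$.

**Lemma 5.** *If $\delta$ is small enough, then for $0\le k<T/\delta$,*
$$\liminf_{N\to\infty}\frac1{N^2}\log\mathbf P(E_k)\ge-\int_{t_k}^{t_{k+1}}\!\!\int_{-R}^Rg_t\,\chi(\lambda)\,d\xi\,dt-C\delta^2.$$

*Proof.* Put $\lambda_x=\lambda(t_k,x/N)$. Let $\mathbf Q$ be the product law under which $w(x,y)\sim\mathrm{Exp}(\lambda_x)$ for $(x,y)\in L_k$, with all other weights unchanged. Put $\hat w(x,y)=\lambda_xw(x,y)$ on $L_k$ and $\hat w=w$ elsewhere. Under $\mathbf Q$, the weights $\hat w$ are independent with law $\mathrm{Exp}(1)$.

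*Step 1: $\mathbf Q(E_k)\to1$.* Let $D(x,y)=y-Ng(t_k,x/N)$. By (9),
$$0<D(x,y)\le N\delta\big(g_t(t_k,x/N)+C\delta\big)\quad\text{on }L_k.\tag{10}$$
Consider a path $\pi$ in $L_k$ that starts at $(x_0,y_0)$ and takes $a$ steps $(1,1)$ and $b$ steps $(-1,0)$. These steps increase $D$ by $1-g_\xi$ and $g_\xi$ respectively, with $g_\xi(t_k,\cdot)$ evaluated at intermediate points. Each increase is at least $\theta/2$, so (10) gives
$$a+b\le CN\delta.\tag{11}$$

Let $\kappa_*,\rho_*,\lambda_*$ be the values of $g_t,g_\xi,\lambda$ at $(t_k,x_0/N)$. By (11), these three functions, evaluated at time $t_k$, vary by at most $C\delta$ along $\pi$. Summing the increases of $D$ and using (10) again gives
$$(1-\rho_*)a+\rho_*b\le N\delta(\kappa_*+C\delta).$$
Divide by $\Phi(\rho_*)$ and apply (7):
$$\frac a{\rho_*}+\frac b{1-\rho_*}\le N\delta\big((1-\theta)\lambda_*+C\delta\big).$$

The numbers $a,b,\rho_*$ are determined by the endpoints of $\pi$, and there are at most $CN^4$ pairs of endpoints. Apply Lemma 3 to $\hat w$ with $\gamma=\delta^2$, and take a union bound. With $\mathbf Q$-probability tending to one, every path $\pi$ in $L_k$ satisfies
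$$w(\pi)\le\frac{\hat w(\pi)}{\lambda_*-C\delta}\le N\delta\,\frac{(1-\theta)\lambda_*+C\delta}{\lambda_*-C\delta}.$$
Since $\lambda_*\ge1$, the right side is at most $N\delta$ once $2C\delta\le\theta$.

*Step 2: the cost.* The log-likelihood ratio is
$$\Lambda=\log\frac{d\mathbf Q}{d\mathbf P}=\sum_{(x,y)\in L_k}\big(\log\lambda_x-(\lambda_x-1)w(x,y)\big).$$
Under $\mathbf Q$, it has mean $H=\sum_{(x,y)\in L_k}\chi(\lambda_x)$ and variance at most $|L_k|\le CN^2$. By Chebyshev's inequality and Step 1,
$$\mathbf P(E_k)\ge e^{-H-N^{3/2}}\,\mathbf Q\big(E_k\cap\{\Lambda\le H+N^{3/2}\}\big)=(1-o(1))\,e^{-H-N^{3/2}}.$$
By (9), column $x$ of $L_k$ contains at most $1+N\int_{t_k}^{t_{k+1}}g_t(t,x/N)\,dt$ cells. Hence
$$\limsup_{N\to\infty}\frac H{N^2}\le\int_{t_k}^{t_{k+1}}\!\!\int_{-R}^Rg_t(t,\xi)\,\chi(\lambda(t_k,\xi))\,d\xi\,dt.$$
Replacing $\lambda(t_k,\xi)$ by $\lambda(t,\xi)$ changes the integral by at most $C\delta^2$. ∎

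### 3.5. Proof of (b)

Take $\delta$ small enough for Lemma 5, and such that $h(t_{k+1})-h(t_k)\le\varepsilon$ on $[-r,r]$ for every $k$. We impose a ceiling only at the sites
$$V=\big\{\lfloor Nj\varepsilon\rfloor:\ j\in\mathbb Z,\ |j|\le\lceil r/\varepsilon\rceil\big\},$$
whose number is bounded in $N$. Let
$$u_k(x)=\big\lfloor N\big(h(t_k,x/N)+\varepsilon\big)\big\rfloor,$$
and let $B_k$ be the set of profiles $f$ such that
$$f\ge\lfloor\ell_k\rfloor\ \text{ on }\mathbb Z,\qquad f\le u_k\ \text{ on }V.$$
The following three statements hold for all large $N$.

**The initial profile belongs to $B_0$.** We use $\mathsf h_N(0)\to h^{\rm ic}$. The ceiling condition is immediate. The floor condition follows from (6) for $|x|<NR$, and from Lemma 4 applied to $\mathsf h_N(0)$ for $|x|\ge NR$.

**For every starting profile $f\in B_k$,**
$$\mathbf P_f\big(\mathsf h(N\delta)\in B_{k+1}\big)\ge e^{-N\delta|V|}\,\mathbf P(E_k).\tag{12}$$
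Indeed, $\ell_{k+1}$ has increments in $[0,1]$, so the set $\{y\le\ell_{k+1}(x)\}$ contains the predecessors of all its cells. Every predecessor of a cell of $L_k$ is thus in $L_k$ or filled by $f$. On $E_k$, the filling property gives $\mathsf h(N\delta)\ge\lfloor\ell_{k+1}\rfloor$.

Next, the cells $(x,u_{k+1}(x)+1)$ with $x\in V$ are initially empty. If all their weights exceed $N\delta$, the delay property gives $\mathsf h(N\delta)\le u_{k+1}$ on $V$. This event has probability $e^{-N\delta|V|}$. By (6) and (9), these cells lie outside $L_k$, so the event is independent of $E_k$. This proves (12).

**If $\mathsf h(Nt_k)\in B_k$ for all $k$, then $\|\mathsf h_N-h\|_r\le3\varepsilon$.** By (5), (6) and the floor condition,
$$\mathsf h_N(t_k)\ge h(t_k)-\varepsilon-2/N\quad\text{on }[-r,r].$$
The function $\mathsf h_N(t_k)-h(t_k)$ is 1-Lipschitz and is at most $\varepsilon$ on $V/N$. Every point of $[-r,r]$ is within $\varepsilon$ of $V/N$. Therefore $|\mathsf h_N(t_k)-h(t_k)|\le2\varepsilon$ on $[-r,r]$. Monotonicity in time and the choice of $\delta$ give the bound $3\varepsilon$ at all times.

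Combining these statements with the Markov property at the times $Nt_k$, we obtain
$$\mathbf P\big(\|\mathsf h_N-h\|_r\le3\varepsilon\big)\ge e^{-NT|V|}\prod_{k=0}^{T/\delta-1}\mathbf P(E_k).$$
Lemma 5 and (8) now give
$$\liminf_{N\to\infty}\frac1{N^2}\log\mathbf P\big(\|\mathsf h_N-h\|_r\le3\varepsilon\big)\ge-I-CT\delta.$$
Letting $\delta\to0$ proves (4), and hence (b). ∎
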